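\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Equiv}{\mathrm{Equiv}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Univalence and the universe of effective Kan fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We will prove constructively that the universal effective Kan fibration of Van den Berg and Faber is univalent and that its base is a uniform Kan complex. This gives a simplicial model of type theory with a univalent universe that classifies all small effective Kan fibrations. We will also show that this is the best possible: the base is an effective Kan complex if and only if excluded middle holds. Our main tool replaces any retract of an effective Kan fibration by an equivalent symmetric effective one. In addition, we will answer a question of Van den Berg and Geerligs: neither the symmetric effective nor the degenerate-preferring Kan fibrations are constructively closed under pushforwards, although the former are so up to equivalence.
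\end{abstract}

\section{Introduction}

In this paper we determine how much of Voevodsky's simplicial model \cite{KL} can be recovered constructively from the universal effective Kan fibration. His model of homotopy type theory \cite{hott} rests on three facts. Kan fibrations are closed under pushforwards, there is a universal small Kan fibration, and this fibration is univalent and has a fibrant base. Already the first fact has no constructive proof \cite{BCP}.

One response has been to use cubical sets \cite{CCHM}, where there are now constructive models with the right classical homotopy theory \cite{ACCRS}. In simplicial sets there is a constructive Kan--Quillen model structure \cite{Henry,GSS}. Gambino and Henry \cite{GH} build a univalent fibration for it, but obtain only weak dependent products and leave a coherence problem open. The uniform Kan fibrations of \cite{GS} are closed under pushforwards. However, they are not local \cite[Appendix D]{BF}, so the usual construction of a universal fibration does not apply to them.

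Van den Berg and Faber \cite{BF} introduced the effective Kan fibrations to overcome this, and proved the first two facts for them constructively. They did not address the third. Van den Berg and Geerligs \cite{BG} then introduced two stronger notions, the symmetric effective and the degenerate-preferring Kan fibrations. They ask whether these are closed under pushforwards and can support a model.

Our first result is that the universal effective Kan fibration $\widetilde U\to U$ is univalent and that $U$ is a uniform Kan complex. As in \cite{KL}, but without excluded middle or choice, we obtain a simplicial model of Martin-L\"of type theory with one univalent universe. Its small types are all the small effective Kan fibrations.

Our second result is that $U$ is an \emph{effective} Kan complex if and only if excluded middle holds, and that no other classifying fibration does better. So the uniform Kan fibrations cannot be removed from the model, and $U$ cannot be made an element of a larger universe of the same kind. Both results are in Section \ref{sec:universe}.

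Our proof of univalence starts from the glueing construction of \cite{CCHM,Sattler}. This only produces a retract of an effective Kan fibration, and a retract does not inherit the equations between the chosen lifts. In Section \ref{sec:replacement} we repair this by letting a simplex remember how it was filled. The repaired fibration is even symmetric effective, so the effective and the symmetric effective Kan fibrations agree up to equivalence. Nevertheless, we will see in Section \ref{sec:pushforward} that closure under pushforwards is not constructively provable for either notion from \cite{BG}.

\section{Notions of Kan fibrations}\label{sec:notions}

In this section, we shall fix our conventions and recall the notions of fibration involved. We then derive the closure properties that we need.

\subsection{Background on uniform Kan fibrations}

Except in Section \ref{sec:pushforward}, we work in constructive set theory CZF with an inaccessible set, whose elements we call \textbf{small}. We write $d_i$ and $s_i$ for the face and degeneracy maps in $\Delta$, and $x\alpha$ for the restriction of a simplex $x$ along $\alpha$. A \textbf{face} of $\Delta^n$ is an inhabited decidable subset of $[n]$. The faces $\partial_l=[n]-\{l\}$ are the \textbf{facets}, and the horn $\Lambda^n_m$ is the union of the $\partial_l$ with $l\neq m$.

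A \textbf{cofibration} is a levelwise decidable inclusion. For a map $X\to Y$, an $n$-simplex of $X^+$ consists of $y\in Y_n$, a cofibration $S\subseteq\Delta^n$ and a map $S\to X$ over $y$. Taking $S=\Delta^n$ gives a cofibration $X\subseteq X^+$. A \textbf{uniform trivial fibration} is a map $X\to Y$ with a retraction $X^+\to X$ over $Y$. A \textbf{uniform Kan fibration} is a map with chosen lifts against the inclusions
\[
(\{\epsilon\}\times\Delta^n)\cup(\Delta^1\times S)\subseteq\Delta^1\times\Delta^n
\qquad(\epsilon=0,1),
\]
for all cofibrations $S\subseteq \Delta^n$, stable under pullback along all maps $\Delta^{n'}\to\Delta^n$.

The interval $\Delta^1$, with its lattice structure, and these cofibrations satisfy the axioms of \cite{OP}. We may therefore use the following facts from \cite{CCHM,GS,OP}, none of which involves a universal fibration.
\begin{enumerate}[(U1)]
\item Uniform Kan fibrations model Martin-L\"of type theory with $\Sigma$, $\Pi$, identity types and function extensionality. Following Swan \cite{Swan}, an element of $\Id(a,b)$ is a path $\gamma$ from $a$ to $b$ together with a cofibrant proposition $\psi$ on which $\gamma$ is constant.
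\item A map admits the structure of a uniform trivial fibration iff it admits that of a uniform Kan fibration and is contractible as a type.
\item To construct a uniform Kan structure, it suffices to give the restrictions of the lifts to $\{1-\epsilon\}\times\Delta^n$. This is called a composition structure.
\item A uniform Kan fibration has chosen lifts against horn inclusions. If its base is $\Delta^1\times Y$, then its two ends are equivalent over $Y$.
\end{enumerate}

\subsection{Effective Kan fibrations and their strengthenings}

Suppose that $X\to Y$ has chosen lifts against $\Lambda^n_m\subseteq\Delta^n$. We call $x\in X_n$ \textbf{thin at $m$} if it is the chosen lift for its own horn and its own image in $Y$. So every lifting problem has exactly one thin solution.

\begin{definition}\label{dfn:effective}
Let $X\to Y$ be a map of simplicial sets, and let $s$ range over the surjections in $\Delta$.
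\begin{itemize}
\item A \textbf{negative structure} is a choice of lifts against all $\Lambda^n_m$ with $m<n$, such that if $x$ is thin at $m$, then $xs$ is thin at $\max s^{-1}(m)$.
\item A \textbf{positive structure} is a choice of lifts against all $\Lambda^n_m$ with $m>0$, such that if $x$ is thin at $m$, then $xs$ is thin at $\min s^{-1}(m)$.
\item An \textbf{effective Kan fibration} is a map with both structures. We then speak of negatively and positively thin simplices.
\item A \textbf{symmetric effective Kan fibration} is a map with a single choice of lifts against all horns, such that if $x$ is thin at $m$, then $xs$ is thin at every element of $s^{-1}(m)$.
\item A \textbf{degenerate-preferring Kan fibration} is a map with a single choice of lifts against all horns, such that every degenerate simplex is thin at each of its vertices.
\end{itemize}
When $Y=\Delta^0$, we speak of Kan complexes of the corresponding kind.
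\end{definition}

Degenerate-preferring implies symmetric effective, which implies effective. These structures pull back. They are also local, as each lift and each condition lies over a single simplex of $Y$. Effective and symmetric effective structures compose: a simplex is thin for a composite if it is thin for the first map and its image is thin for the second.

\begin{remark}\label{rmk:versions}
Our definition of an effective Kan fibration spells out \cite[Theorem 12.1]{BF}, which asks for lifts against horn squares that are stable under pullback along degeneracy maps. A horn square is a horn $\Lambda^n_m$ with a chosen neighbour $m\pm1$ of $m$. Pulling it back produces the horns of the simplices $xs_j$, taken at the copy of $m$ that lies on the side of this neighbour.

The signed definition in \cite{BG} imposes the condition at both copies of $m$. This gives a class between the effective and the symmetric effective Kan fibrations above. Theorems \ref{thm:replacement}, \ref{thm:univalence} and \ref{thm:lem} hold for that class too, with the same proofs.
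\end{remark}

\begin{example}\label{ex:partial}
For any $X\to Y$, the map $X^+\to Y$ is symmetric effective. We fill a horn by leaving its partial map unchanged, so a simplex is thin at $m$ iff $S\subseteq\Lambda^n_m$. The condition holds because $s^{-1}(\Lambda^n_m)\subseteq\Lambda^{n'}_{m'}$ for every surjection $s:[n']\to[n]$ with $s(m')=m$. In the same way, the map from an identity type to the path type that forgets $\psi$ is symmetric effective.
\end{example}

\subsection{Closure properties}

Parts (i) and (ii) of the next proposition are due to \cite{BF}. We translate their argument from Moore paths to horns, because this also gives part (iii) and stability under pullback.

\begin{proposition}\label{prop:closure}
We have the following constructions, all stable under pullback.
\begin{enumerate}[(i)]
\item Every effective Kan fibration is a uniform Kan fibration.
\item The pushforward of an effective Kan fibration along an effective Kan fibration is effective.
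\item If $X\to Y$ is effective, then so are its path type and its identity type over $X\times_YX$.
\end{enumerate}
\end{proposition}

Fix a map $A\to\Delta^n$ and $m<n$. If a simplex $w$ of $A$ has a vertex over $m+1$, let $r=r(w)$ be the position of the first such vertex. Put $i'=i$ for $i<r$ and $i'=i+1$ for $i\geq r$. A \textbf{transport operator} assigns to each such $w$ a simplex $t(w)$ with $t(w)d_r=w$, whose vertex $r$ lies over $m$, such that
\begin{equation}\label{eqn:transport}
t(wd_i)=t(w)d_{i'}\ \ (i\neq r),\qquad t(ws_i)=t(w)s_{i'},\qquad t(t(w))=t(w)s_r .
\end{equation}

\begin{lemma}\label{lem:transport}
Let $t$ be a transport operator. Let $A_0\subseteq A$ be a cofibration that is closed under $t$ and contains all simplices without a vertex over $m+1$. Then any section $F_0$ over $A_0$ of an effective Kan fibration $B\to A$ extends uniquely to a section $F$ such that $F(t(w))$ is negatively thin at $r(w)$ for all $w\notin A_0$.
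\end{lemma}

\begin{proof}
We define $F(w)$ together with a simplex $G(w)$ over $t(w)$, whenever $t(w)$ exists. For $w\in A_0$ we take $F_0(w)$ and $F_0(t(w))$. For $w\notin A_0$ we use induction, first on the dimension and then on the number of vertices over $m+1$. The simplex $w'=t(w)d_{r+1}$ has one such vertex fewer than $w$. Let $G(w)$ be the simplex that is negatively thin at $r$ and has
\[
G(w)d_{r+1}=F(w'),\qquad G(w)d_{i'}=G(wd_i)\quad(i\neq r).
\]
Put $F(w)=G(w)d_r$. The prescribed faces form a horn because, by induction, $F$ commutes with face maps on earlier simplices. It then does so on $w$: for $i\neq r$ this follows from the second equation, and $F(w)d_r=F(w')d_r=F(w'd_r)=F(wd_r)$.

By the same induction we show
\[
G(t(w))=G(w)s_r,\qquad G(ws_i)=G(w)s_{i'} .
\]
On the faces omitted from the horns, these equations say $F(t(w))=G(w)$ and $F(ws_i)=F(w)s_i$, which is what remains to be proved. For $w\in A_0$ they follow from (\ref{eqn:transport}). Otherwise both sides are negatively thin at the same position, so it suffices to compare horns.

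On the left, each face prescribed as a value of $G$ is either $G(w)$ itself or is computed by the induction hypothesis for a face of $w$. In both cases it agrees with the face on the right. The face prescribed as a value of $F$ is as follows.
\begin{itemize}
\item In the first equation it is $F(w's_r)=F(w')s_r$.
\item In the second equation with $i\neq r$ it is $F(w's_i)=F(w')s_i$.
\item In the second equation with $i=r$ it is $F(t(w))$, which is $G(w)$ by the first equation.
\end{itemize}
These also agree with the faces on the right. Finally, any section as in the statement satisfies our recursion, so it is unique.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:closure}]
We treat $\epsilon=0$ and the negative structures; the other half follows by reversing all orders.

A product $\Delta^n\times K$ has a transport operator, which inserts $m$ at position $r$ in the first coordinate and applies $s_r$ in the second. For (i), apply Lemma \ref{lem:transport} to $\Delta^1\times\Delta^n\to\Delta^1$, with $A_0$ the domain of the lifting problem. The lifts are natural by uniqueness. For the path type, apply it to $A=\Delta^n\times\Delta^1$ and $A_0=(\Lambda^n_m\times\Delta^1)\cup(\Delta^n\times\partial\Delta^1)$.

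For (ii), a lifting problem amounts to effective Kan fibrations $B\to A\to\Delta^n$ and a section of $B$ over the preimage $A_0$ of $\Lambda^n_m$. Let $t(w)$ be the simplex with $t(w)d_r=w$ and vertex $r$ over $m$ in which every face containing $r$ and $r+1$ is positively thin at the vertex $r+1$. It exists and is unique, as we see by filling these faces in order of dimension. The right-hand sides in (\ref{eqn:transport}) have the property characterising the left-hand sides, by the condition on a positive structure. So the lemma applies.

In both cases we must check the condition for a surjection $s:[n']\to[n]$ and $m'=\max s^{-1}(m)$. Let $A'_0\subseteq A'=s^*A$ belong to the horn at $m'$. The projection $A'\to A$ sends simplices outside $A'_0$ to simplices outside $A_0$. On these it commutes with $r$ and $t$, because $m'+1=\min s^{-1}(m+1)$. By uniqueness, the pullback of the chosen section is the chosen section. The claim about identity types now follows from Example \ref{ex:partial}.
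\end{proof}

\section{Symmetric effective replacements}\label{sec:replacement}

In this section, we shall prove the following theorem.

\begin{theorem}\label{thm:replacement}
Let $X\to Y$ be a retract over $Y$ of an effective Kan fibration $P\to Y$. Let $A\subseteq Y$ be a cofibration, and suppose that $X|_A\to A$ is an effective Kan fibration. Then there is a uniform trivial fibration $E\to X$, which is an isomorphism over $A$, such that the structure on $X|_A$ extends to an effective structure on $E\to Y$.

If the given structure is symmetric, in particular if $A$ is empty, then so is its extension. If $P\to Y$ has small fibres, then so does $E\to Y$.
\end{theorem}

We fix $\iota:X\to P$ and $p:P\to X$ over $Y$ with $p\iota=1$. One can fill a horn in $X$ by applying $\iota$, filling in $P$ and applying $p$. This forgets the filler in $P$, which is needed to treat its degeneracies correctly, and we cannot decide whether a given horn comes from such a degeneracy. So a simplex of $E$ will record in which directions it \emph{might} be a degeneracy of a chosen filler, together with the data in $P$ from which it was made. We call these records shapes and histories.

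\subsection{Shapes and histories}

A \textbf{shape} on a finite linear order $F$ is an order-preserving surjection $\sigma:F\to[d]$ with $d\geq1$, together with an element $c\in[d]$. The fibres of $\sigma$ are the \textbf{blocks}, and $B=\sigma^{-1}(c)$ is the \textbf{central block}. An order-preserving map $\alpha:F'\to F$, or a subset $F'\subseteq F$, is \textbf{full} if it meets every block. Then $F'$ inherits the shape $(\sigma\alpha,c)$. We let $\Gamma_F\subseteq\Delta^F$ consist of the simplices that miss some block other than $B$.

\begin{construction}\label{con:Q}
Given a shape on $F$, we define a simplicial set $Q_F\supseteq\Delta^F$ and a retraction $\beta:Q_F\to\Delta^F$.

Suppose that $c<d$, and put $K=\sigma^{-1}(c+1)$. There are two kinds of vertices. The \textbf{plain} vertices are the elements $a\in F$. The \textbf{auxiliary} vertices are the pairs $(a,b)\in K\times B$. In both cases we call $a$ the \textbf{base}, and in the second case we call $b$ the \textbf{label}. A simplex of $Q_F$ is a sequence of vertices with nondecreasing bases in which
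\begin{itemize}
\item every auxiliary vertex comes before every plain vertex from $K$, and
\item every plain vertex from $B$ is less than or equal to every label.
\end{itemize}
The map $\beta$ takes bases. A full map $\alpha:F'\to F$ induces $Q_\alpha:Q_{F'}\to Q_F$.

If $c=d$, we make the same definition for the reversed orders. In that case, all orders in this subsection are to be reversed and ``negatively'' is to be read as ``positively''.
\end{construction}

\begin{definition}
A \textbf{history} for a simplex $x:\Delta^F\to X$ over $y:\Delta^F\to Y$ is a map $h:Q_F\to P$ over $y\beta$ such that
\[
ph=x\ \text{ on }\Delta^F,\qquad h=\iota x\beta\ \text{ on }\beta^{-1}(\Gamma_F).
\]
\end{definition}

If $\alpha$ is full, then $hQ_\alpha$ is a history for $x\alpha$. We call it the inherited history.

Now fix $m\in B$. We call a simplex of $Q_F$ \textbf{new} if every element of $F-\{m\}$ occurs in it as a base or as a label. The other simplices form a subcomplex $L_m$. A new simplex $w$ has a vertex with base in $K$. We define its \textbf{pivot} and its \textbf{apex} as follows.
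\begin{enumerate}[(1)]
\item If $w$ has no plain vertex from $K$, the pivot is the first auxiliary vertex of $w$. The apex is the least label in $w$, regarded as a plain vertex.
\item Otherwise, the pivot is the first plain vertex $a$ from $K$ in $w$. The apex is $(a,b)$, where $b$ is the largest plain vertex from $B$ in $w$, or $b=m$ if there is none.
\end{enumerate}
We call $w$ \textbf{upper} if the entry just before the pivot is the apex, and \textbf{lower} otherwise. A map $Q_F\to P$ is \textbf{canonical at $m$} if it sends each upper simplex to a simplex that is negatively thin at the position just before the pivot.

\begin{lemma}\label{lem:canonical}
Fix a map $Q_F\to Y$.
\begin{enumerate}[(i)]
\item Every map $L_m\to P$ over $Y$ has a unique extension $Q_F\to P$ over $Y$ that is canonical at $m$.
\item If $h$ is canonical at $m$ and $\alpha:F'\to F$ is a surjection with $\alpha(m')=m$, then $hQ_\alpha$ is canonical at $m'$.
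\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), note that $Q_\alpha$ sends new simplices for $m'$ to new simplices for $m$. It preserves the case distinction, the position of the pivot and the apex. So it preserves upper simplices.

For (i) we pair off simplices, as in \cite{Moss}. Inserting the apex just before the pivot of a new simplex gives a simplex of $Q_F$. Neither this operation nor its inverse changes the case, the pivot, the apex or the property of being new. We therefore obtain a bijection $w\mapsto w^\uparrow$ from the nondegenerate lower simplices to the nondegenerate upper ones.

Order the nondegenerate lower simplices by dimension, and within one dimension put case (1) before case (2). Order those in case (1) by their number of auxiliary vertices, and those in case (2) by their number of plain vertices. Consider a facet of $w^\uparrow$ other than $w$, and suppose that it is new.
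\begin{itemize}
\item In case (1), deleting a plain vertex other than the apex gives an upper simplex. Deleting an auxiliary vertex gives a simplex in case (1) with fewer auxiliary vertices than $w$.
\item In case (2), deleting an auxiliary vertex other than the apex gives an upper simplex. Deleting a plain vertex gives a simplex with fewer plain vertices than $w$.
\end{itemize}
Such a facet has the same dimension as $w$. If it is degenerate or upper, it comes from a pair $(v,v^\uparrow)$ with $\dim v<\dim w$. Otherwise it is a lower simplex preceding $w$.

There are finitely many simplices in each dimension. Hence $Q_F$ is obtained from $L_m$ by filling a sequence of horns, one for each $w$, with filler $w^\uparrow$ and missing face $w$. The apex is never the last vertex, so we can fill each horn with the negative structure of $P$, and a canonical map has to do so.

It remains to consider degenerate upper simplices. Such a simplex is a degeneracy of some $w^\uparrow$, and the entry before its pivot is the last copy of the apex. So its image is negatively thin there, by Definition \ref{dfn:effective}.
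\end{proof}

Note that (ii) holds for \emph{every} $m'$ over $m$, although $P$ is not symmetric. This is the purpose of the auxiliary vertices.

\subsection{Marked simplices}

\begin{construction}\label{con:E}
An $n$-simplex of $E$ is a simplex $x\in X_n$ in which each face $F\subseteq[n]$ is either unmarked or \textbf{marked} with a shape on $F$ and a history $h_F$ for $x|_F$. We impose two conditions.
\begin{enumerate}[(a)]
\item Faces lying over $A$ are unmarked.
\item If $F$ is marked and a full subset $G\subseteq F$ is marked with the inherited shape, then $h_G$ is the inherited history.
\end{enumerate}
For $\alpha:[n']\to[n]$, a face $F'$ of $x\alpha$ is marked iff $\alpha(F')$ is, and it inherits its mark along $F'\to\alpha(F')$. This preserves (a) and (b).
\end{construction}

The projection $E\to X$ is an isomorphism over $A$, by (a). It is a uniform trivial fibration: given marks on the faces in $S\subseteq\Delta^n$, we leave all other faces unmarked. The claim about small fibres holds because each $Q_F$ is countable.

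\begin{construction}\label{con:lift}
Consider a horn $\Lambda^n_m\to E$ over $y\in Y_n$, with underlying horn $x$ in $X$. If $y\in A$, we use the given structure. Suppose that $y\notin A$.

Call a shape $(\sigma,\sigma(m))$ on $[n]$ \textbf{admissible} if every full face of the horn that contains $m$ is marked with the inherited shape. This is decidable, and $\sigma=1$ is admissible. Choose an admissible shape for which the number of full facets $\partial_l$ with $l\neq m$ is maximal, breaking ties lexicographically.

A facet $\partial_l$ with $l\neq m$ that is not full lies in $\Gamma_{[n]}$, and $\Gamma_{[n]}\subseteq\Lambda^n_m$. Hence
\[
L_m=\beta^{-1}(\Gamma_{[n]})\ \cup\bigcup_{l\neq m,\ \partial_l\text{ full}}Q_{\partial_l}.
\]
We map the first part to $P$ by $\iota x\beta$, and $Q_{\partial_l}$ by the history of $\partial_l$. Each history agrees with the first map, by definition. To compare the histories of $\partial_l$ and $\partial_{l'}$, consider $G=\partial_l\cap\partial_{l'}$, which contains $m$. If $G$ is full, then both restrict to $h_G$, by admissibility and (b). If not, then $G$ misses a block other than the central one, so $Q_{\partial_l}\cap Q_{\partial_{l'}}\subseteq\beta^{-1}(\Gamma_{[n]})$.

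Let $h$ be the extension of this map that is canonical at $m$. The filler is the simplex $ph|_{\Delta^n}$, which extends $x$. We mark the face $[n]$ with the chosen shape and $h$. We give $\partial_m$ the inherited mark if it is full and does not lie over $A$, and we leave it unmarked otherwise.

Condition (a) is clear. For (b), a full face $G$ of the horn lies in a full facet $\partial_l$ of the horn. If $G$ carries the inherited shape, then $h_G$ is a restriction of $h_{\partial_l}$, and hence of $h$. So we have defined a simplex of $E$.
\end{construction}

\begin{lemma}\label{lem:symmetric}
Let $e\in E_n$ be thin at $m$ and lie over $y\notin A$. If $s_j(m^*)=m$, then $es_j$ is thin at $m^*$.
\end{lemma}

\begin{proof}
Let the face $[n]$ of $e$ be marked with $\sigma$ and $h$. We run Construction \ref{con:lift} on the horn of $es_j$ at $m^*$.

We first show that it chooses the shape $\sigma s_j$. This shape is admissible, since $s_j$ maps full faces containing $m^*$ to full faces containing $m$. Let $I=\{j,j+1\}-\{m^*\}$. The facets $\partial_l$ with $l\in I$ are full for $\sigma s_j$. Now let $\tau$ be any admissible shape.
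\begin{itemize}
\item Suppose $\tau(j)=\tau(j+1)$, and pick $l\in I$. Then $\partial_l$ is full for both shapes, so both restrict to the shape with which $\partial_l$ is marked. Hence $\tau=\sigma s_j$.
\item Suppose $\tau(j)\neq\tau(j+1)$. If $l\notin\{j,j+1,m^*\}$, then any mark on the facet $\partial_l$ of $es_j$ puts $j$ and $j+1$ in the same block. So $\partial_l$ is not full for $\tau$, which means that $\{l\}$ is a block. If $m^*\in\{j,j+1\}$, it follows that $\tau$ is injective and has no full facets. Otherwise $\tau$ has at most one block that is not a singleton, namely $\{m^*,j\}$ or $\{j+1,m^*\}$, and at most one facet of the horn is full. In both cases there are fewer than $|I|$ full facets, so $\tau$ is not chosen.
\end{itemize}

The face $[n+1]$ of $es_j$ has the history $hQ_{s_j}$. By (b), this extends the map on $L_{m^*}$ that the construction assembles from the horn. It is canonical at $m^*$ by Lemma \ref{lem:canonical}(ii). So the construction produces this history, and hence the underlying simplex of $es_j$.

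Finally, consider the mark on $\partial_{m^*}$. If $j\neq m$, then $s_j$ maps $\partial_{m^*}$ onto $\partial_m$. One of these faces is full, or lies over $A$, iff the other is or does. If $j=m$, then $s_j$ maps $\partial_{m^*}$ onto $[n]$, so $\partial_{m^*}$ is full and does not lie over $A$. In both cases the construction marks $\partial_{m^*}$ exactly as $es_j$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:replacement}]
Outside $A$, we use the lifts of Construction \ref{con:lift} for both signs. Since $y\in A$ iff $ys_j\in A$, each condition in Definition \ref{dfn:effective} lies either over $A$ or outside $A$. In the first case it holds by assumption, and in the second by Lemma \ref{lem:symmetric}.
\end{proof}

Taking $X=P$ and $A=\emptyset$, and using Proposition \ref{prop:closure}, we obtain the following.

\begin{corollary}\label{cor:symmetric}
For every effective Kan fibration $X\to Y$ there is a uniform trivial fibration $E\to X$ such that $E\to Y$ is symmetric effective. In particular, symmetric effective Kan fibrations are closed under pushforwards up to equivalence.
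\end{corollary}

\section{The universal effective Kan fibration}\label{sec:universe}

In this section, we shall prove our two main results. As in \cite{BF}, we use the construction of Hofmann and Streicher \cite{HS}. A \textbf{family} over $Y$ is a presheaf on the category of elements of $Y$. We let $U_n$ be the set of families of small sets over $\Delta^n$ equipped with an effective structure. By locality, maps $Y\to U$ correspond bijectively to such families over $Y$. The identity corresponds to the universal effective Kan fibration $\widetilde U\to U$. We define $U^s$ in the same way for symmetric effective structures.

\subsection{Univalence}

Consider the simplicial set
\[
\Eq=\sum_{B:U}\ \sum_{C:U}\Equiv(C,B),
\]
where an equivalence is a map $w$ together with a proof that the types $\sum_{c:C}\Id(wc,b)$ are contractible.

\begin{theorem}\label{thm:univalence}
The first projection $\Eq\to U$ is a uniform trivial fibration, and $U$ is a uniform Kan complex. The same holds for $U^s$.
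\end{theorem}

\begin{proof}
Let $Y=\Eq^+$, formed over $U$, and let $A=\Eq\subseteq Y$. We have a small effective family $B$ over $Y$, a small effective family $C$ over $A$, and an equivalence $w:C\to B|_A$. We need to extend $C$, with its effective structure, and $w$ to all of $Y$.

We first glue, following \cite{CCHM,Sattler}. We reason in the internal language over $Y$, and write $\varphi$ for the cofibrant proposition corresponding to $A$. On $\varphi$, the family $M(b)=\sum_{c:C}\Id(wc,b)$ is a uniform trivial fibration over $B$, by (U2). Put
\[
\overline G=\sum_{b:B}\big([\varphi]\to M(b)\big).
\]
Extending partial elements pointwise makes $\overline G\to B$ a uniform trivial fibration. So $\overline G$ is a retract of $P=\overline G^+$, formed over $B$. The composite $P\to B\to Y$ is effective by Example \ref{ex:partial}, and it has small fibres.

We write elements of $\overline G$ as $(b;c,\gamma,\psi)$, where the last three entries are defined on $\varphi$. Let $G\subseteq\overline G$ be given by the proposition $\chi=(\varphi\Rightarrow\psi)$. This proposition is cofibrant, because a simplex has only finitely many faces. On $\varphi$ we have $G\cong C$, and this identifies the projection $G\to B$ with $w$.

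Given an element of $\overline G$, the uniform Kan structure of $B$ provides a path $\delta$ with $\delta(1)=b$ that equals $\gamma$ on $\varphi$ and is constant on $\chi$. These requirements are compatible, since $\gamma$ is constant on $\varphi\wedge\chi$. Now
\[
i\ \mapsto\ \big(\delta(i);\ c,\ \gamma(i\wedge-),\ \psi\vee(i=0)\big)
\]
is a homotopy over $Y$ from a retraction $\overline G\to G$ to the identity. Hence $G$ is a retract of $P$ over $Y$, and $G\to B$ is a homotopy equivalence over $Y$.

We apply Theorem \ref{thm:replacement} to $G$, with the effective structure of $C$ over $A$. This gives a small effective family $E$ over $Y$ whose restriction to $A$ is isomorphic to $C$, structure included. Since $A$ is levelwise decidable, we may rename the elements over $A$ to make this isomorphism an equality. The composite $E\to G\to B$ extends $w$. It is a homotopy equivalence between uniform Kan fibrations, so by (U1) there is a proof that it is an equivalence. The type of such proofs is then contractible. By (U2), we can take the proof to extend the given one over $A$. We have constructed the retraction $\Eq^+\to\Eq$.

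For the second claim, we give a composition structure as in \cite{CCHM}. Suppose we have $B:U$ and, on a cofibrant proposition $\varphi$, a path $C$ in $U$ with $C(\epsilon)=B$. By Proposition \ref{prop:closure}(i) and (U4), we obtain an equivalence $C(1-\epsilon)\to B$ on $\varphi$. This is a partial element of $\Eq$ over $B$. Extending it gives an element of $U$ that extends $C(1-\epsilon)$, as (U3) requires.

The same proof works for $U^s$, because Theorem \ref{thm:replacement} extends symmetric structures to symmetric structures.
\end{proof}

\begin{corollary}\label{cor:model}
Constructively, simplicial sets carry a model of Martin-L\"of type theory with $\Sigma$, $\Pi$, identity types, $0$, $1$, $2$, $\mathbb N$, function extensionality and a univalent universe. The model has strict substitution and judgemental computation rules, including $\eta$ for $\Pi$. Its universe is $\widetilde U\to U$, and it is strictly closed under the other type formers.
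\end{corollary}

\begin{proof}
Contexts are simplicial sets. The types over $Y$ form the disjoint union of the families with an effective structure and the families with a uniform Kan structure. Terms are sections. Every type has an underlying uniform Kan structure, by Proposition \ref{prop:closure}(i).

The type formers act on families as in (U1). If all arguments are effective, we give the result the effective structure obtained by composition or from Proposition \ref{prop:closure}. Otherwise we give it the uniform structure from (U1). All of this is stable under substitution. The term formers are those of (U1). The four base types are discrete, so they have unique horn fillers and are effective.

By Theorem \ref{thm:univalence}, $U$ is a closed type. Its terms correspond bijectively to the small effective types, so it is strictly closed under the type formers. By the same theorem and (U2), the type $\sum_{C:U}\Equiv(C,B)$ is contractible for $B:U$. This is equivalent to univalence \cite[Section 5.8]{hott}.
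\end{proof}

\begin{corollary}
The forgetful map $U^s\to U$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
Applying Corollary \ref{cor:symmetric} to $\widetilde U\to U$ gives a map $U\to U^s$. Each of the two composites classifies a family equivalent to the universal one. By univalence, it is homotopic to the identity.
\end{proof}

\subsection{Fibrancy and excluded middle}

One would like to leave out the uniform Kan fibrations from this model. We now show that this cannot be done.

\begin{theorem}\label{thm:lem}
The following are equivalent:
\begin{enumerate}[(i)]
\item Excluded middle holds for small propositions.
\item $U$ admits the structure of an effective Kan complex.
\item Every small effective Kan fibration is fibrewise homotopy equivalent to a pullback of an effective Kan fibration whose base is an effective Kan complex.
\end{enumerate}
The same holds with ``symmetric effective'' and $U^s$ throughout.
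\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. A degenerate filler of a horn is a degeneracy of one of the given facets. So we can decide whether a horn in $U$ has one, and if it does, this filler is unique by \cite[Appendix C]{BF}. We choose it when it exists, and otherwise we use the filler from Theorem \ref{thm:univalence} and (U4). This makes $U$ degenerate-preferring.

$(ii)\Rightarrow(iii)$ holds because $\widetilde U\to U$ is universal.

$(iii)\Rightarrow(i)$. Let $\theta$ be a small proposition. Take the simplicial set generated by vertices $i\in\mathbb N$ and edges $\alpha_i:i+1\to i$. Let $Y$ be its quotient in which two $n$-simplices are identified if they are equal or $\theta$ holds, and write $\bar\imath$ for the class of $i$. An $n$-simplex of $X$ consists of $y\in Y_n$ and natural numbers $\ell_0,\dots,\ell_n$, such that for each $k$ the vertex $k$ of $y$ equals $\bar\imath$ for some $i\leq\ell_k$.

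The projection $X\to Y$ is symmetric effective. Indeed, we lift an edge from one endpoint, carrying the number $\ell$, by giving the other endpoint the number $\ell+1$. Lifts against horns of dimension at least $2$ exist uniquely, so the conditions hold.

By (iii), we have an effective Kan complex $Z$, an effective Kan fibration $X'\to Z$, a map $g:Y\to Z$, and maps over $Y$ in both directions between $X$ and $g^*X'$. Let $\varepsilon_0:g(\bar0)\to z$ be the edge that is negatively thin at $0$. Recursively, let $\varepsilon_{i+1}:g(\overline{i+1})\to z$ be the third edge of the negatively thin filler of the horn $\Lambda^2_1$ formed by $g(\alpha_i)$ and $\varepsilon_i$. If $\theta$ holds, then each $g(\alpha_i)$ is degenerate. As $\varepsilon_0s_0$ is negatively thin at $1$, it then follows by induction that $\varepsilon_i=\varepsilon_0$ for all $i$.

Map the vertex $(\bar0,0)$ of $X$ to $X'$, transport it forwards along $\varepsilon_0$ and backwards along $\varepsilon_i$, and map the result back to $X$. This gives a vertex $(\bar\imath,n_i)$, and $\theta$ implies $n_i=n_0$. Now take $i=n_0+1$. If $n_i\neq n_0$, then $\neg\theta$. If $n_i=n_0$, then $\bar\imath=\bar\jmath$ for some $j\leq n_0<i$, so $\theta$ holds.
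\end{proof}

\section{Pushforwards}\label{sec:pushforward}

In this section, we shall show that the words ``up to equivalence'' cannot be removed from Corollary \ref{cor:symmetric}. Exponentials are pushforwards along a map to $\Delta^0$, so it suffices to consider those.

\begin{theorem}\label{thm:pushforward}
Neither of the following statements is provable in intuitionistic set theory IZF:
\begin{enumerate}[(i)]
\item If $X$ and $K$ are degenerate-preferring Kan complexes, then $X^K$ admits such a structure.
\item If $X$ and $K$ are symmetric effective Kan complexes, then $X^K$ admits such a structure.
\end{enumerate}
\end{theorem}

As in \cite{BCP}, we give countermodels, about which we reason classically. They are toposes $\mathbf{Set}^{\mathcal C}$, which interpret IZF \cite{Fourman}. Our categories $\mathcal C$ have an initial object. Hence an internally existing structure on $X^K$ gives lifts at all stages that are natural in $\mathcal C$.

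\subsection{Algebras of edges}

We identify a reflexive graph with its $1$-coskeleton, whose $n$-simplices are the maps to it from the $1$-skeleton of $\Delta^n$. Horns of dimension at least $3$ then have unique fillers. Fillers in dimension $2$ amount to three operations giving the missing edge of a triangle with edges $a_{01},a_{12},a_{02}$. For the horns at $0$, $1$ and $2$ we write these as
\[
a_{01}\backslash a_{02},\qquad a_{01}\cdot a_{12},\qquad a_{02}/a_{12}.
\]
We write $1$ for degenerate edges. A degenerate-preferring structure consists of such operations with
\begin{equation}\label{eqn:dp}
1\cdot a=a\cdot1=1\backslash a=a/1=a,\qquad a\backslash a=1,\qquad a/a=1.
\end{equation}
A symmetric effective structure consists of such operations and edges $e=e_v:v\to v^+$ and $e'=e'_v:v^-\to v$ for each vertex $v$, with
\begin{equation}\label{eqn:sym}
1\cdot e=1\backslash e=e,\qquad e\backslash e=1,\qquad e'\cdot1=e'/1=e',\qquad e'/e'=1.
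\end{equation}

In either case, let $\Fr(L)$ be the free algebra on the $1$-skeleton of $L$. Read as rules that shorten terms, the equations are terminating and confluent, so each edge of $\Fr(L)$ has a unique normal form. We call the edge \textbf{compound} if its normal form has a binary operation outermost, which we call its \textbf{head}. Otherwise it is \textbf{atomic}. A homomorphism of free algebras sends a compound edge to a compound edge with the same head, unless a rule applies at the head.

Let $J$ be the nerve of the groupoid with two uniquely isomorphic objects. It is a degenerate-preferring Kan complex.

\subsection{Two countermodels}

\begin{proof}[Proof of Theorem \ref{thm:pushforward}(i)]
Let $\mathcal C$ be a skeleton of the category of countable algebras for (\ref{eqn:dp}). Let $X$ be the forgetful functor and let $K$ be constant at $J$. Suppose that $X^K$ is degenerate-preferring.

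Fill the tautological horn $\Lambda^2_1\to\Fr(\Lambda^2_1\times J)^J$. For distinct vertices $z,z'$ of $J$, the filler contains an edge from $(0,z)$ to $(2,z')$. Consider the two homomorphisms to $\Fr(\Delta^1\times J)$ induced by $s_0$ and $s_1$. Each sends our horn to one with a degenerate filler. By naturality, each sends our edge to a generator.

We show by induction on normal forms that no edge between $(0,z)$ and $(2,z')$, in either direction, has two atomic images. No generator joins these vertices, so such an edge $\tau$ is compound. Its images are not degenerate, as $z\neq z'$. So in each image a rule applies at the head, which returns one argument while the other is degenerate.

Exactly one argument $b$ of $\tau$ changes the $J$-coordinate, and its images are not degenerate. So the other argument is degenerate in both images. It is therefore a loop, since $s_0$ and $s_1$ are jointly injective. Thus $b$ joins the same vertices as $\tau$ and has the same images, contradicting the induction hypothesis.
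\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pushforward}(ii)]
Let $\mathcal D$ be the arrow category of a skeleton of the countable algebras for (\ref{eqn:sym}), and let $\mathcal C=\mathcal D\times[1]$. At stage $(\rho,0)$, let $X$ be the domain of $\rho$ and $K=J$. At stage $(\rho,1)$, let $X$ be the codomain of $\rho$ and $K=\Delta^0$.

A map $L\to X^K$ at stage $(\rho,0)$ is a map $L\times J\to\operatorname{dom}\rho$ whose composite with $\rho$ factors through $L$. So it is a morphism in $\mathcal D$ to $\rho$ from the projection $\Fr(L\times J)\to\Fr(L)$. We denote images under these projections by a bar.

Suppose that $X^K$ is symmetric effective. Its tautological vertex has a thin outgoing edge and a thin incoming edge. These are maps $T,T':\Delta^1\times J\to\Fr(J)$. They give edges $\overline T$ and $\overline{T'}$ of $\Fr(\Delta^0)$, which start and end respectively at the generating vertex $x$.

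Let $m\in\{0,1\}$ and $\{i<j\}=[2]-\{m\}$. For any vertices $z,z'$ of $J$, the filler of the tautological horn $\Lambda^2_m$ contains an edge $\tau_m$ from $(i,z)$ to $(j,z')$. Both $\tau_m$ and $\overline\tau_m$ are compound, since no atomic edge joins their endpoints. So they have the same head.

Now $Ts_0$ is thin at $0$ and at $1$, $Ts_1$ is thin at $0$, and $T's_1$ is thin at $1$. Substituting for the two generating edges of $\Lambda^2_m$, we find by naturality that
\[
\overline\tau_1(1,\overline T)=\overline T,\qquad
\overline\tau_1(\overline{T'},1)=\overline{T'},\qquad
\overline\tau_0(\overline T,\overline T)=1.
\]

The normal form of $\overline\tau_1$ contains both generating edges, since it connects the vertices $0$ and $2$. No rule in (\ref{eqn:sym}) has a compound argument. So if $\overline T$ were compound, the first equation would make it a proper subterm of itself. Hence it is atomic and is produced by a rule at the head of $\overline\tau_1$. The rules produce degenerate edges only at vertices of the form $v^\pm$, and $\overline T$ starts at $x$. Therefore $\overline T=e_x$. In the same way $\overline{T'}=e'_x$.

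Only the operation $\cdot$ can produce both of these edges, so it is the head of $\overline\tau_1$. It never produces a degenerate edge, so it is not the head of $\overline\tau_0$.

Fix a vertex $z'$ of $J$. The vertex $T(1,z')$ projects to $x^+$, so it is $u^+$ for a vertex $u$ of $J$. Let $z$ be the vertex of $J$ other than $u$. Then $T$ sends the edge from $(0,z)$ to $(1,z')$ to an edge from $z$ to $u^+$, which must be compound. Since $Ts_0$ is thin at $0$ and at $1$, this edge is a homomorphic image of both $\tau_0$ and $\tau_1$. The rules in (\ref{eqn:sym}) produce only atomic edges, so it has the head of both. This is a contradiction.
\end{proof}

\section{Outlook}

We end with some questions that our results leave open.

The model of Corollary \ref{cor:model} has one universe. By Theorem \ref{thm:lem}, a constructive hierarchy of effective universes cannot classify all small effective Kan fibrations. The base of our counterexample is not required to be fibrant, however. We do not know whether every effective Kan fibration over an effective Kan complex lies in a univalent universe that is an effective Kan complex and is closed under the type formers.

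We have not discussed higher inductive types. Nor have we compared the constructive homotopy theory of our model with that of \cite{Henry,GSS} or \cite{ACCRS}. Theorem \ref{thm:replacement} may help with the first problem, since it shows that it is enough to construct such types as retracts of effective Kan fibrations.

Finally, the proof of Theorem \ref{thm:pushforward}(ii) uses that the inner horn $\Lambda^2_1$ has a single chosen lift. So it does not decide whether the intermediate class from Remark \ref{rmk:versions} is closed under pushforwards.

\end{document}
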